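\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Boundary behavior of nonlocal minimal surfaces with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to multiplicative constants, the boundary stickiness caused by a one-sided perturbation of a half-space. For the fractional perimeter in a planar slab, Dipierro, Savin and Valdinoci proved that a perturbation of size $\delta$ produces a jump of at least $\delta^{\frac{2+\eps}{1-2s}}$. We show that the jump is comparable to $\delta^{\frac2{1-2s}}$. This holds for every even measurable kernel comparable to the fractional one, in every dimension, and in $C^{1,\alpha}$ domains transversal to the datum, in the optimal range $\alpha>2s$.

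We also obtain matching upper and lower bounds for kernels with no scaling at all, including every positive radially nonincreasing kernel for which balls have finite perimeter.
\end{abstract}

\maketitle

\section{Introduction}

A classical minimal graph over a smooth convex domain attains continuous boundary data continuously. This fails for the nonlocal minimal surfaces of~\cite{CRS}. Dipierro, Savin and Valdinoci~\cite{DSV1} discovered that such surfaces can adhere to the boundary, and that arbitrarily small perturbations of a half-plane trigger this stickiness.

Here we find the size of the effect, and show that it requires no smoothness, homogeneity or isotropy of the interaction.

Our setting is the following. Let $n\ge2$ and let $k:(0,\infty)\to(0,\infty)$ be nonincreasing. We consider Borel kernels $K$ such that
\begin{equation}\label{K}
K(z)=K(-z),\qquad \Lambda^{-1}k(|z|)\le K(z)\le\Lambda k(|z|),\qquad \int_{\R^n}\min\{1,|z|\}\,k(|z|)\,dz<\infty,
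\end{equation}
and we put
$$L(A,B):=\iint_{A\times B}K(x-y)\,dx\,dy,\qquad {\rm Per}_K(E,\Omega):=L(E\cap\Omega,E^c)+L(\Omega\setminus E,E\setminus\Omega).$$
A set $E$ is $K$-minimal in an open set $\Omega$ if, for every bounded open $\Omega'\subseteq\Omega$, the quantity ${\rm Per}_K(E,\Omega')$ is finite and is least among the sets that agree with $E$ outside $\Omega'$. The fractional perimeter corresponds to $K(z)=|z|^{-n-2s}$ with $s\in(0,\frac12)$. Inclusions are understood up to null sets.

We write $x=(x',x_n)$, denote balls of $\R^{n-1}$ by $B'_r$, and let $H:=\{x_n<0\}$. Throughout the paper, $\Omega$ meets $\partial H$ and lies in a cylinder $B'_{R_0}\times\R$ with $R_0\ge1$, and $E$ is a $K$-minimal set in $\Omega$ with
$$E\setminus\Omega=(H\setminus\Omega)\cup P .$$
The perturbation $P$ is any measurable subset of $(H\cup\Omega)^c$. We measure it by
$$m:=\inf_{x\in\Omega,\ |x_n|<1}\int_PK(x-y)\,dy,\qquad M:=\sup_{x\in\Omega}\int_PK(x-y)\,dy .$$
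The number $m$ is bounded independently of $P$. If $P$ lies in a fixed bounded set at positive distance from $\Omega$, then $m$ and $M$ are both comparable to $|P|$. Finally, let
$$\Gamma:=\partial\Omega\cap\partial H,\qquad \varrho(x):=\dist(x,\Gamma).$$

The stickiness results closest to ours all concern the fractional kernel. Theorem~1.4 of~\cite{DSV1} gives a jump of at least $\delta^{\frac{2+\eps}{1-2s}}$, for each $\eps>0$ and small $\delta$, when $\Omega$ is a planar slab and $P$ contains two rectangles of height $\delta$. Planar graphs are generically sticky by~\cite{DSV2}. In higher dimension, \cite{DSV3} constructs small data that produce a jump, without estimating its size, and~\cite{DSV4} proves that the trace of a graph is $C^{1,\gamma}$ where it jumps.

\subsection*{Instability of half-spaces for measurable kernels}

Our first result traps the minimizer between two multiples of a single profile.

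\begin{theorem}\label{T1}
Let $s\in(0,\frac12)$ and let $K$ satisfy~\eqref{K} with $k(r)=r^{-n-2s}$. Assume that $\Omega$ is of class $C^{1,\alpha}$ near $\Gamma$, with $\alpha>2s$, and that $\partial\Omega$ is transversal to $\partial H$ along $\Gamma$. Then
\begin{equation}\label{low}
E\supseteq\big\{x\in\Omega:\ x_n<c\,m\,\varrho(x)^{\frac12+s}\big\}
\end{equation}
and, if $M\le M_0$,
\begin{equation}\label{up}
E\cap\Omega\subseteq\big\{x_n\le CM\varrho(x)^{\frac12+s}\big\}.
\end{equation}
The positive constants $c$, $C$, $M_0$ depend only on $n$, $s$, $\Lambda$, $\alpha$ and $\Omega$.
\end{theorem}

The stickiness is encoded in the fact that $\varrho$ is the distance to $\Gamma$ rather than to $\partial\Omega$. Since $\varrho(x)\ge|x_n|$, formula~\eqref{low} gives
$$E\supseteq\Omega\cap\big\{x_n<(cm)^{\frac2{1-2s}}\big\}.$$
On $\partial\Omega$ one has $\varrho(x)\le C|x_n|$, so~\eqref{up} bounds the height of the contact region by $CM^{\frac2{1-2s}}$. The condition $\alpha>2s$ is optimal for $n\ge3$. Indeed, by~\cite{DSV3}, for the fractional kernel and graphical data vanishing near the origin, there is no jump at the origin in a cylinder whose base is locally $\{x_1>|(x_2,\dots,x_{n-1})|^{1+2s}\}$.

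For the two configurations in Theorems~1.4 and~1.1 of~\cite{DSV1} we obtain the following.

\begin{corollary}\label{C1}
Let $K$ be as in Theorem~\ref{T1}.

{\rm(i)} Let $\Omega=(-1,1)\times\R$ and $P\supseteq\{2<|x_1|<3\}\times[0,\delta)$, with $\delta\le1$. Then $E\supseteq(-1,1)\times(-\infty,c\delta^{\frac2{1-2s}})$. If $P$ consists of these two rectangles and $\delta$ is small, then
$$E\cap\Omega\subseteq\big\{x_2\le C\delta^{\frac2{1-2s}}+C\delta(1-|x_1|)^{\frac12+s}\big\}.$$

{\rm(ii)} Let $F$ be $K$-minimal in $B_1$, with datum the half-ring $(B_{1+R}\setminus B_1)\cap H$. Then, for every $R>0$,
$$F\cap B_1\subseteq\big\{x_n\le-c(1+R)^{-\frac{4s}{1-2s}}\big\},$$
and the exponent is optimal as $R\to\infty$.
\end{corollary}

Indeed, in (i) we have $m\ge c\delta$, and $M\le C\delta$ in the second case. In (ii) we apply the theorem to $-F^c$, for which $m\ge c(1+R)^{-2s}$ and $M\le CR^{-2s}$.

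\subsection*{Stickiness for kernels with no scaling}

For general $k$, the power $r^{\frac12+s}$ is replaced by
$$V(r):=\frac r{\sqrt{\Psi(r)}},\qquad\text{where}\quad\Psi(r):=\int_{\R^{n-1}}\min\{r,|z'|\}^2\,k(|z'|)\,dz'.$$

\begin{theorem}\label{T2}
Let $K$ satisfy~\eqref{K} and let $\Omega=\omega\times\R$, with $\omega$ bounded and of class $C^{1,1}$. If $n\ge3$, assume also that $K$ depends only on $|z'|$ and $z_n$. Then
$$E\supseteq\{x\in\Omega:\ x_n<c\,m\,V(\varrho(x))\}$$
and, if $M\le M_0$,
$$E\cap\Omega\subseteq\{x_n\le CM\,V(\varrho(x))\}.$$
The constants depend only on $n$, $\Lambda$, $\omega$, the restriction of $k$ to $[1,\infty)$, and an upper bound for the integral in~\eqref{K}.
\end{theorem}

Thus every perturbation of positive measure causes stickiness. When $m$ and $M$ are comparable to a small number $\delta$, the jump $h$ obeys the law
\begin{equation}\label{law}
c\,\delta^2\le\Psi(h)\le C\delta^2 .
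\end{equation}
For bounded $k$, this makes $h$ comparable to $\delta$. If $k(r)=r^{-n-1}|\log r|^{-1-a}$ for small $r$, with $a>0$, then $\log(1/h)$ is comparable to $\delta^{-2/a}$.

Formula~\eqref{law} also shows that, in this class of kernels, Corollary~\ref{C1}(i) cannot be refined to an asymptotic equality. Take $K(z)=k(|z|)$, where $k(r)=a(r)r^{-2-2s}$ is decreasing and $1\le a\le A$. Let $a=1$ for $r\ge A^{-1/(1-2s)}$, and let $a$ be alternately equal to $1$ and $A$ on longer and longer ranges of small scales. The constants in~\eqref{law} do not depend on $A$, so $h/\delta^{\frac2{1-2s}}$ has no limit when $A$ is large.

We do not know whether the rotational symmetry can be dropped from Theorem~\ref{T2} for general $k$ when $n\ge3$. For $k(r)=r^{-n-2s}$ it can, by Theorem~\ref{T1}.

\medskip

A measurable kernel admits no linearization at a hyperplane, so the explicit barriers of~\cite{DSV1} are not available. We replace them by two constructions. First, a monotone planar profile, read as a graph over the \emph{vertical} axis, has a flux whose derivative is proportional to its curvature. Heuristically this flux is of order $\Psi(h)$ at the top of the jump and of order $\delta^2$ at unit distance, which explains~\eqref{law}. We prescribe the flux through a convex problem for measures. Second, we bend the profile by cut-off functions that solve an obstacle problem.

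Several ideas are borrowed. Ros-Oton and Weidner~\cite{RW} proved the linear analogue of Theorem~\ref{T1}, building one-dimensional solutions for rough kernels from a one-phase free boundary problem. Our variational problem is a geometric counterpart of theirs. The function $V$ and the radial barriers of Section~\ref{S6} are modelled on the linear theory in~\cite{BGR}. We use the calibrations of Cabr\'e~\cite{Ca} and Pagliari~\cite{Pa}, and a weak formulation for graphs as in~\cite{CL}. The last step towards stickiness in Theorem~\ref{T1} uses the curvature of an angle, as in~\cite[Lemma~5.1]{DSV1}.

\medskip

Section~\ref{S2} contains the comparison arguments. The planar barriers are built in Section~\ref{S3} and the cut-off functions in Section~\ref{S4}. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S5} and~\ref{S6}.

\section{Comparison by calibration}\label{S2}

We say that a set $F$ has \emph{curvature at least $\mu$} in $O$ if every bounded measurable $D\subseteq O\setminus F$ satisfies
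$$L(D,F)<\infty\qquad\text{and}\qquad L(D,F)+\mu|D|\le L(D,F^c\setminus D).$$
It has \emph{curvature at most $\mu$} if $F^c$ has curvature at least $-\mu$. The map $F\mapsto-F^c$ preserves the class of subgraphs and requires no change of kernel. Hence each statement below has a mirror version with the inequalities reversed.

\emph{From now on we replace $E$ by $E\setminus P$}, so that $E=H$ outside $\Omega$. Compare the original minimizer with the sets obtained by adding or removing $D$. Removing $P$ produces the term $2L(D,P)$ in the resulting inequalities. Therefore
\begin{equation}\label{curv}
\begin{split}
&E\text{ has curvature at least $0$ in $\Omega$, and at least $2m$ in }\Omega\cap\{|x_n|<1\};\\
&E\text{ has curvature at most $2M$ in $\Omega$, if $M<\infty$.}
\end{split}
\end{equation}
Note that if each member of a family of open sets is contained in $E$ up to a null set, then so is their union.

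Let $D$ be bounded with $L(D,D^c)<\infty$, and let $\ell:\R^n\to[-\infty,\infty]$ be measurable and finite on $D$. We define
\begin{equation}\label{I}
I(D,\ell):=\int_D\int_{D^c}\sgn(\ell(x)-\ell(y))K(x-y)\,dy\,dx=\lim_{\eta\to0}\int_D\int_{\R^n}\sgn(\ell(x)-\ell(y))K_\eta(x-y)\,dy\,dx .
\end{equation}
Here $K_\eta$ is the restriction of $K$ to any one of $\{|z|>\eta\}$, $\{|z'|>\eta\}$, $\{|z_n|>\eta\}$. The equality follows from antisymmetry on $D\times D$ and dominated convergence.

\begin{lemma}\label{cal}
Let $F$ have curvature at least $\mu$ in $O$. Let $S=\{\ell>0\}$ satisfy $L(S\cap B_R,S^c)<\infty$ for all $R$, and suppose that $D:=S\setminus F$ is a bounded subset of $O$. Then $L(D,D^c)<\infty$ and
$$\mu|D|+2\int_D\int_{F\cap\{\ell<\ell(x)\}}K(x-y)\,dy\,dx\le I(D,\ell).$$
\end{lemma}

\begin{proof}
Finiteness follows from $D^c= F\cup S^c$. Let $x\in D$ and $y\notin D$. If $y\notin F$, then $\ell(y)\le0<\ell(x)$. Hence, in all cases,
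$$\chi_{F^c}(y)-\chi_F(y)+2\chi_{F\cap\{\ell<\ell(x)\}}(y)\le\sgn(\ell(x)-\ell(y)).$$
We multiply by $K(x-y)$ and integrate.
\end{proof}

We evaluate $I$ in two situations. Suppose first that $\alpha\in(0,1]$, that $\nabla\ell\ne0$ on $D$, and that
$$|\ell(x+z)-\ell(x)-\nabla\ell(x)\cdot z|\le|\nabla\ell(x)|\,|z|^{1+\alpha}R^{-\alpha}\qquad\text{for }x\in D,\ |z|<R.$$
Then $\sgn(\ell(x+z)-\ell(x))$ equals the odd function $\sgn(\nabla\ell(x)\cdot z)$, except on a fraction at most $C\min\{1,r/R\}^\alpha$ of each sphere $\{|z|=r\}$. Thus
\begin{equation}\label{smooth}
I(D,\ell)\le C|D|\int_{\R^n}\min\{1,|z|/R\}^\alpha k(|z|)\,dz.
\end{equation}

The second situation concerns subgraphs $S_v:=\{x_n<v(x')\}$. Put
$$g(z',t):=\int_0^tK(z',\tau)\,d\tau,\qquad\kappa(z'):=\int_\R K(z',\tau)\,d\tau,\qquad\Delta v:=v(x')-v(y').$$
Then $|g|\le\kappa$ and $g(-z',-t)=-g(z',t)$. Let $X_{\rm loc}$ be the algebra of bounded functions $v$ on $\R^{n-1}$ for which $|\Delta v|\,\kappa(x'-y')$ is locally integrable, and let $X$ consist of those with compact support. Bounded functions of locally bounded variation belong to $X_{\rm loc}$. If $v\in X_{\rm loc}$, then $L(S_v\cap B_R,S_v^c)<\infty$ for all $R$. For $\varphi\in X$ we set
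$$\langle\cH v,\varphi\rangle:=\iint g(x'-y',\Delta v)\,\Delta\varphi\,dx'\,dy'=\lim_{\eta\to0}\int\varphi\,\cH_\eta v\,dx',$$
where
$$\cH_\eta v(x'):=2\int_{|x'-y'|>\eta}g(x'-y',\Delta v)\,dy'.$$
Inequalities $\cH v\le f$, with $f\in L^1_{\rm loc}$, are meant in distributions in an open set. By mollification, they can be tested with any nonnegative $\varphi\in X$ supported in that set.

Given $D$ as in~\eqref{I}, let $\varphi_D(x'):=|\{t:(x',t)\in D\}|$. Integrating $\|\varphi_D(\cdot+z')-\varphi_D\|_{L^1}\le|D\triangle(D+z)|$ against $K(z)\,dz$ shows that $\varphi_D\in X$. Moreover, $\int\sgn(t-z_n)K(z)\,dz_n$ equals $2g(z',t)$ plus an odd function of $z'$. Hence~\eqref{I} gives
\begin{equation}\label{graph}
I\big(D,v(x')-x_n\big)=\langle\cH v,\varphi_D\rangle .
\end{equation}
Together with Lemma~\ref{cal}, this proves the following comparison principle.

\begin{corollary}\label{comp}
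Let $F$ have curvature at least $\mu$ in $O$, let $v\in X_{\rm loc}$, and let $D:=S_v\setminus F$ be a bounded subset of $O$. If $\cH v\le f$ near $\supp\varphi_D$, and $f<\mu$ a.e.\ in $\{\varphi_D>0\}$, then $S_v\subseteq F$.
\end{corollary}

We deduce some first bounds.

\begin{lemma}\label{rough}
{\rm(a)} We have $H\subseteq E$.

{\rm(b)} If $M\le M_0$, then $E\subseteq\{x_n<CM\}$.

{\rm(c)} For each $r>0$ there is $c_r>0$ such that $E$ contains the points $x$ with $B_r((x',0))\subseteq\Omega$ and $x_n<c_rm$.
\end{lemma}

\begin{proof}
Let $F\supseteq H\setminus\Omega$ have curvature at least $-\mu$ in $\Omega$, with $\mu\ge0$ small. We show that $F\supseteq\{x_n<-C\mu\}$. This gives (a), and its mirror version gives (b).

Take $R\ge4R_0$, a point $p$ with $|p'|=R/2$ and $p_n\le-2R$, and $\ell(x):=R-|x-p|$. Then $D:=B_R(p)\setminus F\subseteq\Omega$, so $|x-p|\ge R/4$ on $D$. By~\eqref{smooth}, with $\alpha=1$ and radius $R/2$, we have $I(D,\ell)\le o(1)|D|$ as $R\to\infty$. If $x\in D$ and $z\in Z:=\{|z'|>2R_0,\ |z|<4R_0\}$, then both points $x\pm z$ lie in $H\setminus\Omega$, and at least one lies in $\{\ell<\ell(x)\}$. Lemma~\ref{cal} yields $(\int_ZK-\mu)|D|\le o(1)|D|$. So $D$ is null for large $R$. Varying $p_n$, we get $F\supseteq\{x_n<-2R\}$.

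Now let $v:=-\lambda\chi_{B'_{R_0}}$, with $0<\lambda\le1$. The set $S_v\setminus F$ is a bounded subset of $\Omega$, and in $B'_{R_0}$
$$\cH v=2\int_{|y'|>R_0}g(x'-y',-\lambda)\,dy'\le-c\lambda.$$
Corollary~\ref{comp} applies whenever $c\lambda>\mu$, which proves the claim.

For (c), observe that $v\in C_0^\infty(\R^{n-1})$ satisfies
$$|\cH v(x')|\le\Lambda\int|v(x'+z')+v(x'-z')-2v(x')|\,k(|z'|)\,dz'\le C\|v\|_{C^2}.$$
We apply Corollary~\ref{comp} to translates of $c_rm\zeta$, where $\zeta\in C_0^\infty(B'_{r/2},[0,1])$ equals $1$ near the origin, and use (a) and~\eqref{curv}.
\end{proof}

\section{Construction of barriers with prescribed flux}\label{S3}

In this section $K$ is any kernel as in~\eqref{K}. The function $V$ is nondecreasing and $V(r)/r$ is nonincreasing, so $V(\lambda r)\le\lambda V(r)$ for $\lambda\ge1$. We also have
\begin{equation}\label{key}
\int_{\R^{n-1}}\min\{|z'|,R\}\,V(|z'|)\,k(|z'|)\,dz'\le4\sqrt{\Psi(R)}.
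\end{equation}
Indeed, write $\Psi(r)=\Psi_1(r)+r^2\Psi_2(r)$, with $\Psi_1(r):=\int_{|z'|<r}|z'|^2k$ and $\Psi_2(r):=\int_{|z'|>r}k$. The left side of~\eqref{key} is at most
$$\int_0^R\frac{\Psi_1'}{\sqrt{\Psi_1}}-R\int_R^\infty\frac{\Psi_2'}{\sqrt{\Psi_2}}=2\sqrt{\Psi_1(R)}+2R\sqrt{\Psi_2(R)}.$$

\begin{proposition}\label{prof}
Let $\delta,T>0$ and let $J\in C([0,T])\cap C^1((0,T))$ satisfy $\delta^2\le J\le3\delta^2$. There are $W\ge0$ and a nondecreasing, left-continuous $U:\R\to[0,T]$, with $U=0$ in $(-\infty,0]$ and $U=T$ in $(W,\infty)$, such that:
\begin{itemize}
\item[(i)] regarding $U$ as the function $U(x_1)$ on $\R^{n-1}$, we have $\cH U\in L^1_{\rm loc}(\R^{n-1})$, and $\cH U=-2J'(U)$ in $\{0<x_1<W\}$;
\item[(ii)] if $U(y)\le a<b\le U(z)$, then $b-a\le C\delta\,V(z-y+b-a)$;
\item[(iii)] $U(y)\ge c\,\delta\,V(y+U(y))$ for $0<y<W$.
\end{itemize}
The constants depend only on $n$ and $\Lambda$.
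\end{proposition}

\begin{proof}
Integrating $K$ in $z_2,\dots,z_{n-1}$ gives a planar kernel satisfying~\eqref{K}, with $k$ replaced by the corresponding integral. Its function $\Psi$ is comparable to the original one, and it acts in the same way on functions of $x_1$. So we assume that $n=2$.

\smallskip
\emph{Step 1: the variational problem.} For $\tau>0$ let
$$G(\xi,\tau):=\int_\xi^\infty K(\zeta,\tau)\,d\zeta,\qquad\Phi(\xi,\tau):=\int_\xi^\infty G(\zeta,\tau)\,d\zeta .$$
By~\eqref{K}, both $\Phi(0,\tau)$ and $\tau G(0,\tau)$ are integrable on $(0,T)$. We minimize
$$\iint_{0<a<b<T}\Phi\big(\nu((a,b)),b-a\big)\,da\,db+\int J\,d\nu$$
among finite nonnegative measures $\nu$ on $[0,T]$. Minimizing sequences have bounded mass, and weak convergence implies convergence of $\nu((a,b))$ for a.e.\ $(a,b)$. Hence there is a minimizer $\nu$. We define its \emph{flux} by
$$J_\nu(t):=\int_0^t\int_t^TG\big(\nu((a,b)),b-a\big)\,db\,da .$$
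It vanishes at $0$ and $T$, and it is continuous, because
$$|J_\nu(t)-J_\nu(t')|\le2\int_0^T\min\{\tau,|t-t'|\}\,G(0,\tau)\,d\tau.$$
Adding a small Dirac mass at $t$ gives $J_\nu(t)\le J(t)$. Replacing $\nu$ by $(1-\eps)\nu$ gives $\int(J_\nu-J)\,d\nu\ge0$. Therefore
\begin{equation}\label{KKT}
J_\nu\le J\ \text{ in }[0,T],\qquad J_\nu=J\ \text{ on }\supp\nu .
\end{equation}
In particular, $\supp\nu$ is a compact subset of $(0,T)$.

Let $w(t):=\nu([0,t])$, $W:=\nu([0,T])$ and $U(y):=|\{t\in(0,T):w(t)<y\}|$. For $0\le t<T$, we have $t<U(y)$ if and only if $w(t)<y$. For $0<y<W$, we have $U(y)\in\supp\nu$ and $w(U(y))\ge y$.

\smallskip
\emph{Step 2: proof of} (i). Set $w=-\infty$ on $(-\infty,0)$ and $w=+\infty$ on $[T,\infty)$, and let $\ell(x):=x_1-w(x_2)$. Then $S_U=\{\ell>0\}$. If $x_2=t\in(0,T)$, pairing the lines $\{y_2=t\pm\tau\}$ and using that $K$ is even, we find
$$\int_{|y_2-t|>\eta}\sgn(\ell(x)-\ell(y))K(x-y)\,dy=2\int_\eta^\infty\Big[G\big(w(t)-w(t-\tau),\tau\big)-G\big(w(t+\tau)-w(t),\tau\big)\Big]d\tau .$$
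The integral of the right side over $t\in(t_1,t_2)$ is $2J_\nu^\eta(t_1)-2J_\nu^\eta(t_2)$, where $J^\eta_\nu$ is defined as $J_\nu$ with the restriction $b-a>\eta$. Hence, for a set $D=\{t_1(x_1)\le x_2<t_2(x_1)\}\subseteq\R\times(0,T)$ admissible in~\eqref{I},
\begin{equation}\label{hor}
I(D,\ell)=2\int\big[J_\nu(t_1(x_1))-J_\nu(t_2(x_1))\big]\,dx_1 .
\end{equation}

Let $0\le\varphi\in X$ vanish outside $(0,W)$. For small $\eps>0$, put $D:=S_U\setminus S_{U-\eps\varphi}$ and $\tilde\ell(x):=(U-\eps\varphi)(x_1)-x_2$. For $x\in D$ and $y\notin D$,
$$\sgn(\tilde\ell(x)-\tilde\ell(y))\le\sgn(\ell(x)-\ell(y)),$$
since the left side is $-1$ if $y\in S_U$, and the right side is $1$ otherwise. By~\eqref{graph}, \eqref{hor} and~\eqref{KKT},
$$\eps\langle\cH(U-\eps\varphi),\varphi\rangle\le2\int_0^W\big[J_\nu(U-\eps\varphi)-J_\nu(U)\big]\le2\int_0^W\big[J(U-\eps\varphi)-J(U)\big].$$
Dividing by $\eps$ and using dominated convergence, we get $\langle\cH U,\varphi\rangle\le-2\int J'(U)\varphi$. The set $S_{U+\eps\varphi}\setminus S_U$ gives the opposite inequality in the same way.

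If $\varphi\in X$ vanishes outside $(-\infty,0)$, or outside $(W,\infty)$, then $\langle\cH U,\varphi\rangle$ is the integral of $\varphi$ against $2\int g(x_1-y_1,\Delta U)\,dy_1$. This function is integrable on bounded subsets of those half-lines, since $U$ is constant on each of them and $|g|\le\kappa$. Every element of $X$ is a sum of three elements of $X$ carried by the three intervals, so (i) follows.

\smallskip
\emph{Step 3: proof of} (ii). Let $k_*(r):=\int_r^\infty k$, which is convex and decreasing, and let $\rho(a,b):=b-a+\nu((a,b))$. By~\eqref{K},
\begin{equation}\label{G}
\Lambda^{-1}k_*(\rho(a,b))\le G\big(\nu((a,b)),b-a\big)\le2\Lambda\,k_*(\rho(a,b)/2).
\end{equation}
Fix $0\le a<b\le T$ and write $l:=b-a$, $\rho:=\rho(a,b)$. For $\tau<l/2$, the mean of $\rho(t,t+\tau)$ over $t\in(a,a+l/2)$ is at most $2\tau\rho/l$. By~\eqref{KKT} and Jensen's inequality,
\begin{align*}
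3\Lambda\delta^2l\ge\Lambda\int_a^bJ_\nu&\ge\int_0^{l/2}\tau\int_a^{a+l/2}k_*(\rho(t,t+\tau))\,dt\,d\tau\\
&\ge\frac l2\int_0^{l/2}\tau\,k_*\Big(\frac{2\tau\rho}l\Big)d\tau=\frac{l^3\,\Psi(\rho)}{32\rho^2}.
\end{align*}
That is,
\begin{equation}\label{mod}
b-a\le C\delta\,V(\rho(a,b)).
\end{equation}
Under the assumption of (ii) we have $\nu((a,b))\le z-y$, so (ii) follows.

\smallskip
\emph{Step 4: proof of} (iii). Let $t:=U(y)\in\supp\nu$. We write the right side of~\eqref{G} as $2\Lambda\int_0^\infty\chi_{\{\rho(a,b)<2r\}}k(r)\,dr$. By~\eqref{mod}, the condition $\rho(a,b)<2r$ implies $b-a\le\min\{2r,C\delta V(r)\}$. Hence~\eqref{KKT} and~\eqref{key} give
$$\delta^2\le J_\nu(t)\le C\delta\int_0^\infty\min\{r,t\}V(r)k(r)\,dr\le C\delta\sqrt{\Psi(t)}.$$
In the same way,
\begin{align*}
\delta^2w(t)\le\int_{[0,t]}J_\nu\,d\nu&\le\int_0^t\int_a^T\min\{\rho(a,b),w(t)\}\,G\big(\nu((a,b)),b-a\big)\,db\,da\\
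&\le Ct\delta\int_0^\infty\min\{r,w(t)\}V(r)k(r)\,dr\le Ct\delta\sqrt{\Psi(w(t))}.
\end{align*}
Thus $\delta V(t)\le Ct$ and $\delta V(y)\le\delta V(w(t))\le Ct$. Since $V(y+t)\le2\max\{V(y),V(t)\}$, we obtain (iii).
\end{proof}

\section{Construction of cut-off functions adapted to the kernel}\label{S4}

In this section and the next, $k(r)=r^{-n-2s}$ and $\sigma:=\frac12+s$.

For a rough kernel and a rough function $v$, we have no bound of order $\eps$ for the change in $\cH v$ caused by a smooth cut-off of height $\eps$. The next lemma provides such a bound for a cut-off that depends on $v$.

\begin{lemma}\label{cut}
Let $v\in X_{\rm loc}$ satisfy $\cH v\le f$ in $\R^{n-1}$, with $f\in L^1_{\rm loc}$, and let $r,\eps>0$. There is $\xi\in X_{\rm loc}$ with $0\le\xi\le\eps$, $\xi=0$ in $B'_{r/2}$ and $\xi=\eps$ outside $B'_r$, such that
$$\cH(v-\xi)\le f+A\,\eps\,r^{-2\sigma}\chi_{B'_r}\qquad\text{in }\R^{n-1}.$$
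The constant $A$ depends only on $n$, $s$ and $\Lambda$.
\end{lemma}

\begin{proof}
Replacing $K$ by $r^{n+2s}K(r\,\cdot)$ and $v$ by $v(r\,\cdot)/r$, we may take $r=1$. We write $N:=n-1$ and omit the primes. Note that $n+2s=N+2\sigma$, and that $\kappa(z)$ is comparable to $|z|^{-N-2s}$. Let
$$b(x,y,t):=g(x-y,\Delta v)-g(x-y,\Delta v-t),\qquad\mathcal B(x,y,t):=\int_0^tb(x,y,\tau)\,d\tau .$$
Then $\mathcal B$ is nonnegative and convex in $t$, and
\begin{equation}\label{b}
|b|\le\kappa(x-y),\qquad0\le b(x,y,t)/t\le\Lambda|x-y|^{-N-2\sigma}.
\end{equation}
We minimize
$$\iint\mathcal B(x,y,\Delta\xi)\,dx\,dy+A\eps\int_{B_1}\xi\qquad\text{among }\xi\in\eps+X\text{ with }\xi\ge\eps\chi_{\R^N\setminus B_1}.$$
Replacing $\xi$ by $\min\{\xi,\eps\}$ does not increase the functional, so we take a minimizing sequence with $\xi\le\eps$.

Since $|g(z,t)|\ge c\kappa(z)$ for $|t|\ge|z|$, we have $c\kappa(z)(|t|-|z|)\le\int_0^tg(z,\tau)\,d\tau\le\kappa(z)|t|$. Consequently
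$$\mathcal B(x,y,t)\ge\kappa(x-y)\big(c|t|-C|\Delta v|-C|x-y|\big)+g(x-y,\Delta v)\,t.$$
In addition,
$$\iint_{B_2\times B_2}g(x-y,\Delta v)\,\Delta\xi\ge-\langle\cH v,\eps-\xi\rangle-C\eps\ge-\eps\int_{B_1}|f|-C\eps .$$
So the sequence is bounded in $W^{2s,1}(B_2)$, which embeds compactly in $L^1(B_2)$. By Fatou's lemma there is a minimizer $\xi$ with $0\le\xi\le\eps$. Every admissible direction $\varphi\in X$ satisfies
\begin{equation}\label{VI}
\iint b(x,y,\Delta\xi)\,\Delta\varphi+A\eps\int_{B_1}\varphi\ge0 .
\end{equation}
The double integral equals $\langle\cH v-\cH(v-\xi),\varphi\rangle$, and all $\varphi\ge0$ are admissible. This gives the stated inequality.

It remains to prove that $u:=\xi/\eps$ vanishes in $B_{1/2}$ when $A$ is large. We use a De Giorgi iteration. Take $\varphi=-\xi\zeta^2$ in~\eqref{VI}, with $0\le\zeta\le1$ Lipschitz and supported in $B_1$. By~\eqref{b} and the identity
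$$\Delta\xi\,\Delta(\xi\zeta^2)=(\Delta(\xi\zeta))^2-\xi(x)\xi(y)(\Delta\zeta)^2,$$
we obtain
\begin{equation}\label{cacc}
A\int u\zeta^2\le\Lambda\iint u(x)u(y)\frac{(\Delta\zeta)^2}{|x-y|^{N+2\sigma}}\,dx\,dy .
\end{equation}
Let $r_j:=\frac12+2^{-j-1}$ and $a_j:=\int_{B_{r_j}}u$. Choose $\zeta=1$ in $B_{r_{j+1}}$ and $\zeta=0$ outside $B_{(r_j+r_{j+1})/2}$, with $|\nabla\zeta|\le2^{j+3}$. Since $0\le u\le1$,
$$\int_{B_{r_j}}u(y)|x-y|^{2-2\sigma-N}dy\le Ca_j^{\vartheta},\qquad\vartheta:=\frac{2-2\sigma}N .$$
Thus $B_{r_j}\times B_{r_j}$ contributes at most $C4^ja_j^{1+\vartheta}$ to~\eqref{cacc}. For $x\in\supp\zeta$, we have $|x-y|\ge\frac18$ if $y\notin B_1$, and $|x-y|\ge2^{-i-4}$ if $y\in B_{r_i}\setminus B_{r_{i+1}}$ with $i<j$. Therefore
$$\Big(A-C-C\sum_{i<j}2^{(N+2)i}a_i\Big)\int u\zeta^2\le C4^ja_j^{1+\vartheta}.$$
Fix $Q\ge2^{N+3}$ with $Q^\vartheta\ge4$. Suppose that $a_i\le|B_1|Q^{-i}$ for $i\le j$, as is true for $j=0$. Then $(A-C)a_{j+1}\le CQ^{-j}$, with $C$ independent of $j$ and $A$. For large $A$ this closes the induction. Hence $a_j\to0$.
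\end{proof}

Applying the lemma at each dyadic scale, we can subtract a function that behaves like a power.

\begin{corollary}\label{bend}
Let $v$ and $f$ be as in Lemma~\ref{cut}, and let $0<\gamma<2\sigma$, $\lambda>0$, $0<h\le1$. There is $\xi\in X_{\rm loc}$ such that
$$0\le\xi\le C\lambda|x'|^\gamma,\qquad\xi=0\text{ in }B'_{h/4},\qquad\xi\ge\lambda\min\{|x'|,1\}^\gamma\text{ for }|x'|\ge h,$$
and $\cH(v-\xi)\le f+C\lambda(|x'|+h)^{\gamma-2\sigma}$ in $\R^{n-1}$. Here $C=C(n,s,\Lambda,\gamma)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{cut} successively with the finitely many radii $r=2^{-j}\in(h/2,1]$ and with $\eps=\lambda(2r)^\gamma$, each time to the function obtained at the previous step. Let $\xi$ be the sum of the cut-offs. Only radii $r\le2|x'|$ contribute to $\xi(x')$, and only radii $r>|x'|$ contribute to the error at $x'$. Both sums are geometric. The lower bound comes from the largest radius $r\le|x'|$.
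\end{proof}

\section{Instability of half-spaces for measurable kernels}\label{S5}

We now prove Theorem~\ref{T1}. We may assume that $2s<\alpha<1$. Let
$$\gamma:=(1+\alpha)\sigma,\qquad\beta:=(1-\tfrac\alpha2)\sigma,\qquad\text{so that}\quad\beta>2\sigma-\gamma>0 .$$
Write $\hat x:=(x_2,\dots,x_n)$ and $x'':=(x_2,\dots,x_{n-1})$.

To each $p\in\Gamma$ we attach \emph{adapted coordinates}. We translate $p$ to the origin and apply an orthogonal map in $x'$, a shear $x_1\mapsto x_1-tx_n$, and a dilation by a large fixed factor. By transversality, this can be done so that $H$ is preserved and
$$\Omega\cap B_4=\{x_1>\psi(\hat x)\}\cap B_4,\qquad\psi(0)=0,\quad\nabla\psi(0)=0,\quad[\nabla\psi]_{C^\alpha}\le1 .$$
In particular $|\psi(\hat x)|\le|\hat x|^{1+\alpha}$. The linear part $\mathcal A$ of this map and its inverse are bounded uniformly in $p$. The kernel $K(\mathcal A^{-1}z)/|\det\mathcal A|$ satisfies~\eqref{K} with a larger, uniform $\Lambda$, and the curvature bounds in~\eqref{curv} hold with respect to it. If $p$ is a point of $\Gamma$ nearest to $x$, then in these coordinates $x''=0$ and $|x|$ is comparable to the original $\varrho(x)$.

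Let $U_\pm$ be given by Proposition~\ref{prof} for this kernel, with
$$T=C_1\delta\le1,\qquad J(t)=\delta^2\big(2\mp(t/T)^{\alpha/2}\big).$$
Here $V$ is a multiple of $r^\sigma$. By (ii), $T\le C\delta(W+T)^\sigma$, so we can fix $C_1$ such that $W>2$. Put
$$h:=\delta^{\frac1{1-\sigma}}=\delta^{\frac2{1-2s}},\qquad\text{so that }\delta h^\sigma=h .$$
By (ii) and (iii), $U_\pm(x_1)$ is comparable to $\delta(x_1+U_\pm(x_1))^\sigma$ for $0<x_1<2$. Using also (i), we obtain in this range
\begin{equation}\label{U}
c\delta(x_1+h)^\sigma\le U_\pm(x_1)\le C\delta(x_1+h)^\sigma,\qquad\pm\cH U_\pm\ge c\delta(x_1+h)^{-\beta}.
\end{equation}
Below, $C_\theta$ denotes constants that may also depend on a small parameter $\theta$, while $c$ and $C$ do not.

\begin{proof}[Proof of~\eqref{low}]
By Lemma~\ref{rough}(a) we may assume that $m>0$. Fix $c_0\in(0,\frac14)$ such that $U_-\ge c_0h$ in $(0,\infty)$. We will choose $\theta\in(0,\frac1{10})$ first, and then $\delta:=c_*m$ with $c_*$ small depending on $\theta$. Since $m\le C$, this makes $h$ as small as needed. Let
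$$r:=c_0h,\qquad h_0:=\theta^2r/2 .$$
In Steps 1 and 2 we use adapted coordinates at an arbitrary point of $\Gamma$.

\smallskip
\emph{Step 1: a bent barrier lies below $E$.} Let $v:=U_-(x_1-h_0)-\xi$, where $\xi$ is given by Corollary~\ref{bend} and $\lambda\ge T$ is a large multiple of $\delta$, depending on $\theta$. We claim that $S_v\setminus H\subseteq\Omega$.

Let $x\in S_v\setminus H$. Then $x_1>h_0$, $|x'|<1$, $x_n<1$, and
$$0\le x_n<U_-(x_1-h_0)\le C_\theta\delta x_1^\sigma\le C_\theta x_1 .$$
If $x\notin\Omega$, then $h_0<x_1\le|\hat x|^{1+\alpha}\le C_\theta|x'|^{1+\alpha}$. For small $h$ this forces $|x'|\ge h$. It also gives $U_-(x_1-h_0)\le C_\theta\delta|x'|^\gamma$, with $C_\theta$ independent of $\lambda$. Choosing $\lambda\ge C_\theta\delta$, we get $v(x')\le0$. This contradiction proves the claim.

In $\{x_1>h_0\}\cap B'_1$ we have, by~\eqref{U} and for small $c_*$,
$$\cH v\le-c\delta(|x'|+h)^{-\beta}+C_\theta\delta(|x'|+h)^{\gamma-2\sigma}\le C_\theta\delta<2m .$$
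Since $H\subseteq E$, Corollary~\ref{comp} gives $S_v\subseteq E$. In particular,
\begin{align}
E&\supseteq B_r\cap\{x_1>h_0\},\label{a}\\
E&\supseteq\big\{x_1>h_0,\ |x'|<1,\ x_n<c\delta x_1^\sigma-C_\theta\delta|x'|^\gamma\big\}.\label{bb}
\end{align}

\smallskip
\emph{Step 2: $E$ reaches the boundary.} We claim that
\begin{equation}\label{stick}
E\supseteq\Omega\cap B_{\theta r}.
\end{equation}
Let $\ell(x):=x_1-\psi(\hat x)-r^{-1}(|\hat x|-\theta r)_+^2$ in $B_r$, and $\ell:=-1$ elsewhere. Then $\Omega\cap B_{\theta r}\subseteq\{\ell>0\}\subseteq\Omega$. For small $h$ we have $|\psi|\le h_0$ in $B_r$. By~\eqref{a}, the points of $D:=\{\ell>0\}\setminus E$ satisfy $|x_1|\le h_0$ and $(|\hat x|-\theta r)_+^2\le2rh_0=\theta^2r^2$. So $D\subseteq B_{3\theta r}$.

Estimate~\eqref{smooth} applies with $R=2^{-1/\alpha}r$. Since $\alpha>2s$, it gives $I(D,\ell)\le Cr^{-2s}|D|$. On the other hand, the ball of radius $\theta r$ centered at $-2\theta r(e_1+e_n)$ lies in $H\cap\{\ell\le0\}$. Lemma~\ref{cal}, with $\mu=0$, yields
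$$c(\theta r)^{-2s}|D|\le Cr^{-2s}|D|.$$
We fix $\theta$ so small that this forces $|D|=0$, and~\eqref{stick} follows.

\smallskip
\emph{Step 3: conclusion.} We choose a small $r_1>0$ and then a small $c_1>0$. Let $x\in\Omega$ satisfy $0\le x_n<c_1\delta\varrho(x)^\sigma$ in the original coordinates.

If $\varrho(x)\le r_1$, use adapted coordinates at a nearest point of $\Gamma$. If $|x|<\theta r$, then $x$ lies in the open set in~\eqref{stick}. Otherwise,
$$x_n\le Cc_1\delta|x|^\sigma\le C_\theta c_1|x|\le|x|/2.$$
Since $x''=0$ and $x_1>-|x|^{1+\alpha}$, it follows that $x_1\ge|x|/2>h_0$. Hence $x$ lies in the open set in~\eqref{bb}.

If $\varrho(x)>r_1$, note that $x_n\le Cc_1\delta$, because $\varrho(x)\le2R_0+x_n$. For small $r_2$, the set $\overline\Omega\cap\{\varrho\ge r_1,\ |x_n|\le r_2\}$ is a compact subset of $\Omega$. So Lemma~\ref{rough}(c) covers these points when $c_1$ is small.
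\end{proof}

\begin{proof}[Proof of~\eqref{up}]
By Lemma~\ref{rough}(b), $E\subseteq\{x_n<C_0M\}$ in the original and in all adapted coordinates. We may assume that $M>0$. Let $Y\ge0$ be the least number such that $x_n\le Y\varrho(x)^\sigma$ for a.e.\ $x\in E$. Since $\varrho\ge|x_n|$, we have $Y\le(C_0M)^{1-\sigma}$.

We choose, in this order, $\theta$ small, $r_0$ small, $C_*$ large and $M_0$ small. Put $\delta:=\theta Y$, so that $h\le C_0M_0\le r_0$. It suffices to prove that $\delta\le C_*M$. Suppose the contrary, and take adapted coordinates at some $p\in\Gamma$.

We first show that
\begin{equation}\label{behind}
x_n\le C_\theta\delta|x'|^\gamma\qquad\text{for a.e. }x\in E\text{ with }x_1\le-h,\ |x'|<1 .
\end{equation}
We may suppose that $x_n>0$, so that $x\in\Omega$ and
$$h\le|x_1|\le|\hat x|^{1+\alpha}\le|x'|^{1+\alpha}+x_n^{1+\alpha}.$$
As $(\psi(x'',0),x'',0)\in\Gamma$, the definition of $Y$ gives $x_n\le CY(x_n+|x'|^{1+\alpha})^\sigma$. If $x_n\le|x'|^{1+\alpha}$, this proves~\eqref{behind}. Otherwise $x_n\le(CY)^{\frac1{1-\sigma}}=C_\theta h$, so $x_n^{1+\alpha}\le h/2$ when $M_0$ is small. Then $h\le2|x'|^{1+\alpha}$ and $x_n\le C_\theta\delta h^\sigma\le C_\theta\delta|x'|^\gamma$, as claimed.

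Now let
$$v:=U_+(x_1+h)+\xi+\xi_0.$$
Here $\xi$ comes from the mirror version of Corollary~\ref{bend}, with $\lambda=C_\theta\delta$ as in~\eqref{behind}. The function $\xi_0$ then comes from the mirror version of Lemma~\ref{cut}, with $r=r_0$ and $\eps=C_0M$. By~\eqref{behind}, $E\setminus S_v$ is a bounded subset of $\Omega$ lying over $\{x_1>-h\}\cap B'_{r_0}$. In that region,
$$\cH v\ge c\delta(|x'|+h)^{-\beta}-C_\theta\delta(|x'|+h)^{\gamma-2\sigma}-CMr_0^{-2\sigma}\ge\delta-CMr_0^{-2\sigma}>2M,$$
by the choice of $r_0$ and $C_*$. The mirror version of Corollary~\ref{comp} gives $E\subseteq S_v$. Thus, for a.e.\ $x\in E$ with $|x'|<r_0/2$,
$$x_n\le C\delta(|x'|+h)^\sigma+C_\theta\delta|x'|^\gamma\le C\delta(|x'|+h)^\sigma,$$
where the last constant is independent of $\theta$ if $r_0$ is small. If $|x|<h$, we have anyway $x_n\le|x|\le\delta|x|^\sigma$. So $x_n\le C\delta|x|^\sigma$ in all cases.

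Let $p$ vary in a countable dense subset of $\Gamma$ and return to the original coordinates. We obtain $x_n\le C_2\delta\varrho^\sigma$ a.e.\ in $E\cap\{\varrho<cr_0\}$, with $C_2\ge1$ independent of $\theta$. In the rest of $E$, we have $x_n\le C_0M\le\delta\varrho^\sigma$ if $C_*$ is large. Hence $Y\le C_2\theta Y$. For $\theta:=1/(2C_2)$ this contradicts $Y>0$.
\end{proof}

\section{Stickiness for kernels with no scaling}\label{S6}

We turn to Theorem~\ref{T2}. Fix $r_0>0$ such that $\omega$ has interior and exterior tangent balls of radius $r_0$ at every boundary point. Given one of these balls, we place the origin at its center. We let $d(x'):=r_0-|x'|$ for an interior ball and $d(x'):=|x'|-r_0$ for an exterior one. Let $U$ be given by Proposition~\ref{prof}, and let $f:=\cH U$, viewed as a function of one variable.

\begin{lemma}\label{rad}
Let $n\ge3$ and let $K$ depend only on $|z'|$ and $z_n$. Then $v:=U\circ d$ satisfies
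$$|\cH v-f\circ d|\le C\delta\qquad\text{in }\{|x'|>r_0/4\},$$
with $C$ independent of $\delta$, $T$ and $J$.
\end{lemma}

\begin{proof}
The function $\cH_\eta v$ is radial, so we may evaluate it at a point $x'$ where $\nabla d=e_1$. Let $u(y'):=U(d(x')+y_1-x_1)$ and $x:=(x',v(x'))$. Then
$$\big|\cH_\eta v(x')-(\cH_\eta U)(d(x'))\big|\le2\Lambda\int_{S_u\triangle S_v}k(|x-y|)\,dy .$$
For $|y'-x'|<r$ we have $|d(y')-d(x')-(y_1-x_1)|\le Cr\min\{1,r\}$. Since $U$ is monotone, each horizontal slice of $(S_u\triangle S_v)\cap B_r(x)$ has measure at most $Cr^{n-1}\min\{1,r\}$. The heights of the nonempty slices lie in
$$[U(d(x')-r),U(d(x')+r)]\cap(x_n-r,x_n+r),$$
which has length at most $C\delta V(4r)$ by Proposition~\ref{prof}(ii). Summing over dyadic annuli and using the monotonicity of $k$ and~\eqref{key}, we get
$$\int_{S_u\triangle S_v}k(|x-y|)\,dy\le C\delta\int_{\R^{n-1}}\min\{1,|z'|\}V(|z'|)k(|z'|)\,dz'\le C\delta .$$
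We conclude by letting $\eta\to0$ in distributions.
\end{proof}

If $n=2$, we orient the $x_1$-axis so that $d'=1$ at the point of tangency, and put $v:=U\circ d$ on the half-line where $d'=1$. On the opposite half-line we put $v:=0$ for an interior ball and $v:=T$ for an exterior one. Then $v$ differs from a translate of $U$ only on the opposite half-line, and by at most $T$. So the estimate of Lemma~\ref{rad} holds on the first half-line with the bound $CT$, without any symmetry assumption. Only that half-line is used below.

\begin{proof}[Proof of Theorem~\ref{T2}]
By Lemma~\ref{rough} we may assume that $|P|>0$. For $x\in\Omega$ with $x_n\ge0$, let $t:=\dist(x',\partial\omega)$. Then $\varrho(x)\le t+x_n\le2\varrho(x)$. We will use that $\tau\mapsto\tau/V(t+\tau)$ is nondecreasing.

For the lower bound, take $J\equiv\delta^2$, $T=C_1\delta\le1$ and $\delta=c_*m$. By Proposition~\ref{prof}(ii), we can fix $C_1$ so that $W>r_0$. Consider an interior ball. If $c_*$ is small, Lemma~\ref{rough} shows that $E$ contains $H$ and $B'_{r_0/2}\times(-\infty,T)$. Thus $S_v\setminus E$ lies in $\Omega\cap\{0\le x_n<1\}$, over the part of $\{r_0/2\le|x'|<r_0\}$ where $v>0$. There $\cH v\le C\delta<2m$, and Corollary~\ref{comp} gives $S_v\subseteq E$.

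Varying the ball, we see that $E$ contains the points of $\Omega$ with $t<r_0$ and $x_n<U(t)$. By Proposition~\ref{prof}(iii), these include all points with $t<r_0$ and $x_n<c\delta V(\varrho(x))$. The points with $t\ge r_0$ are covered by Lemma~\ref{rough}(c), since $V(\varrho(x))\le C(1+x_n)$.

For the upper bound, take $T=\theta\delta$, with $\theta\le1$, and $J(\tau)=\delta^2(2-\tau/T)$. Then $f=2\delta/\theta$ in $(0,W)$. Consider an exterior ball, and fix $\theta$ so small that
$$\cH v\ge2\delta/\theta-C\delta\ge\delta\qquad\text{in }\{0<d<W\}.$$
Let $\delta=C_*M$, with $C_*$ so large that $\delta>2M$ and, by Lemma~\ref{rough}(b), $E\subseteq\{x_n<T\}$. Then $E\setminus S_v$ is a bounded subset of $\Omega$ lying over $\{0<d<W\}$. The mirror version of Corollary~\ref{comp} gives $E\subseteq S_v$.

Let the point of tangency vary in a countable dense subset of $\partial\omega$. For a.e.\ $x\in E$ with $x_n>0$, one of the balls gives $x_n\le U(2t)$. By Proposition~\ref{prof}(ii),
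$$x_n\le C\delta\,V(2t+x_n)\le CM\,V(\varrho(x)).\qedhere$$
\end{proof}

\end{document}
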